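\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\newtheorem*{theo*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[The shoreline problem]{A short proof of well-posedness for the one-dimensional shallow water and Green-Naghdi shoreline problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lannes and M\'etivier proved that the one-dimensional Green-Naghdi equations with topography and a moving shoreline are well posed on a time interval independent of the shallowness parameter. We give a short, self-contained proof of their theorem. Adding one inertial term turns the Lagrangian equation into an ordinary differential equation in a standard Sobolev space. Bounds independent of the added term follow from one weighted energy estimate, Hardy's inequality in space, and the energy identity of an oscillator in time. No iterative scheme and no existence theory for the linearized equations are needed. The smallness condition on the contact angle comes out in explicit form.
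\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the problem}

Consider a layer of water of depth $H(t,y)$ and mean horizontal velocity $U(t,y)$ above a bottom of elevation $B(y)$. Let a dot denote the material derivative $\D_t+U\D_y$. In dimensionless variables, the Green-Naghdi equations can be put in the form (see for instance \cite[\S6.2.3]{DDM})
\begin{equation}\label{GN}
\left\{\begin{aligned}
&\dot H+H\D_yU=0,\\
&\dot U+\frac1H\D_y\Big[H^2\Big(\frac12+\frac\mu2\ddot B+\frac\mu3\ddot H\Big)\Big]
+B'\Big(1+\mu\ddot B+\frac\mu2\ddot H\Big)=0 .
\end{aligned}\right.
\end{equation}
Here $\mu\in[0,1]$ is the shallowness parameter, and $\mu=0$ gives the nonlinear shallow water equations. In the shoreline problem, the water occupies a half-line $y>Y(t)$ whose end point is unknown and satisfies
\begin{equation}\label{shore}
H(t,Y(t))=0,\qquad Y'(t)=U(t,Y(t)).
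\end{equation}

For a depth bounded away from zero, the Cauchy problem for \eqref{GN} is treated in \cite{Li,ASL,Isr}. For $\mu=0$ and a flat bottom, \eqref{GN}--\eqref{shore} describes a gas with a physical vacuum boundary. That problem was solved in \cite{JM1,CS1} in one dimension and in \cite{CS2,JM2,IT} in higher dimensions. The full problem, in which both the wave speed and the dispersion vanish at the shoreline, was solved by Lannes and M\'etivier \cite{LM}. Their result, stated precisely as Theorem \ref{main} below, reads informally as follows.

\begin{theo*}[Lannes--M\'etivier]
Suppose that the data are smooth, that the initial contact angle is small, and that the effective gravity $1+\mu\ddot B$ is initially bounded below by a positive constant. Then \eqref{GN}--\eqref{shore} has a unique solution on a time interval that does not depend on $\mu\in[0,1]$.
\end{theo*}

The proof in \cite{LM} is the only one we know. It passes to a quasilinear system for the solution and its first derivatives, and solves this system by iteration. The iteration loses a derivative, which is recovered through an additional space-time elliptic equation. Each step also requires a theory of weak, strong and smooth solutions for a degenerate linear dispersive system. Finally, the initial time derivatives are estimated by inverting a differential operator with a regular singular point.

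The proof given here uses none of these constructions. In Lagrangian coordinates, \eqref{GN} is a single second order equation for the displacement $\psi$, involving a pressure $P$. We replace $P$ by $P-\eps\psi_{xtt}$. For $\eps>0$ the equation is then an ordinary differential equation in $H^k(\RR_+)$, and it remains to prove a priori estimates for its solutions, which are smooth up to the shoreline. These estimates are made on the nonlinear equation itself, so that no derivative is lost. To remove the weights from the energy we read the equation in two ways. It is a first order equation in $x$ for $P$, and at each point $x$ the formula for $P$ is the equation of an oscillator for $\psi_x$, forced by $P$. The added term only increases the mass of this oscillator.

Several ingredients are borrowed. From \cite{LM} we take the variable $q$ and the operator $\bl$ defined below, the conormal derivatives, the weights in the energy, and the use of Hardy inequalities to remove these weights. An oscillator estimate also appears in \cite[\S8.6]{LM}, where it serves to prove smoothness for the linearized problem. Our general plan is that of Coutand and Shkoller \cite{CS1}. They add a viscous term $-\eps\psi_{xt}$ to the pressure of a gas, solve the resulting degenerate parabolic problem, and obtain uniform bounds with a higher order Hardy inequality and a first order differential equation in time. Replacing viscosity by inertia is the idea of the Voigt regularization \cite{CLT}. The treatment of a Lagrangian fluid equation as an ordinary differential equation goes back to \cite{EM}, and was applied to \eqref{GN} with positive depth in \cite{Inci}. The proof itself relies only on textbook results: the Lax--Milgram and Cauchy--Lipschitz theorems, elementary compactness, and the calculus of Sobolev spaces.

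\subsection{Outline of the paper}

Section \ref{secref} derives the equation for the displacement. Section \ref{secreg} introduces the regularization and proves the basic energy estimate. In Section \ref{secmain} we state the theorem and deduce it from three propositions on the regularized equation. The Hardy inequalities are proved in Section \ref{sechardy}. The three propositions, which concern uniform estimates, existence, and initial time derivatives, are proved in Sections \ref{secHO}, \ref{secode} and \ref{secinit} respectively.

\section{Reformulation of the problem}\label{secref}

We fix the domain in \S\ref{seclag} and rewrite the momentum equation in \S\ref{secdis}.

\subsection{The Lagrangian unknowns}\label{seclag}

Take $Y(0)=0$ and let $(h_0,u^0)$ be the initial value of $(H,U)$. Let $\vp(t,x)=x+\psi(t,x)$, $x\ge0$, be the flow of $U$, so that $Y(t)=\vp(t,0)$. We set
\[
u=\psi_t,\qquad \eta=1+\psi_x,\qquad q=\frac1{2\eta^2},\qquad h=\frac{h_0}{\eta},\qquad b=B(\vp),
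\]
and
\[
X=h_0\D_x,\qquad \bl=h_0^{-1}\D_x(h_0^2\,\cdot\,)=X+2h_0' .
\]
The first equation of \eqref{GN} says that $H(t,\vp)=h$. The derivatives of $B$ are evaluated at $\vp$ unless another argument is shown. Thus
\begin{equation}\label{btt}
b_{tt}=B'u_t+B''u^2,\qquad h_{tt}=-2qXu_t+2h_0\eta^{-3}u_x^2 .
\end{equation}

\subsection{The equation for the displacement}\label{secdis}

Since $\bl\frac12=h_0'$, the second equation of \eqref{GN} becomes
\begin{equation}\label{eq0}
G+\bl P=0,\qquad \psi|_{t=0}=0,\quad \psi_t|_{t=0}=u^0,
\end{equation}
where
\begin{equation}\label{GP}
\begin{aligned}
G&=u_t+h_0'+B'\big(1+\mu b_{tt}+\tfrac12\mu h_{tt}\big),\\
P&=q\big(1+\mu b_{tt}+\tfrac23\mu h_{tt}\big)-\tfrac12 .
\end{aligned}
\end{equation}
No condition is imposed at $x=0$. Conversely, a solution of \eqref{eq0} with $\eta$ and $1/\eta$ bounded gives a solution of \eqref{GN}--\eqref{shore} by composition with $\vp^{-1}$.

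\begin{rem}
The unknowns in \cite[\S2.3]{LM} are $q>0$ and $u$, with $q|_{t=0}=\frac12$ and $\psi=\int_0^tu$. The first equation there is $(2q)^{-3/2}q_t+u_x=0$, which integrates to $(2q)^{-1/2}=1+\psi_x$. The second is \eqref{eq0} with \eqref{btt} substituted in \eqref{GP}. The two problems are therefore the same. The quantity called $a(u)$ in \cite{LM} is $b_{tt}$.
\end{rem}

\section{Regularization of the equations}\label{secreg}

We define the regularized equation in \S\ref{secregeq}. In \S\ref{seclin} we prove the linear estimate that yields both the a priori bounds and uniqueness. The following assumption is in force from now on.

\begin{ass}\label{ass}
{\bf i.} The functions $h_0$ and $B$ are smooth, in the sense that $h_0\in C_b^\infty(\RR_+)$, $B'\in C_b^\infty(\RR)$, and the initial surface slope $h_0'(x)+B'(x)$ belongs to $H^\infty(\RR_+)$.

{\bf ii.} One has $h_0(0)=0$, $h_0'(0)>0$, $h_0>0$ on $(0,\infty)$ and $\liminf_{x\to\infty}h_0>0$.

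{\bf iii.} One has $\mu\in[0,1]$.
\end{ass}

\begin{rem}
This is the standing assumption of \cite{LM}, where the behavior at infinity described in {\bf i} is left implicit. The condition on the surface slope is forced by the conclusion of the theorem, since $u_t|_{t=0}=-(h_0'+B')$ when $\mu=0$.
\end{rem}

\noindent{\bf N.B.} Function spaces and space integrals are taken on $\RR_+$. All constants may depend on $h_0$, $B$ and the number of derivatives involved. Outside Section \ref{secode}, they are independent of $\mu$ and $\eps$.

\subsection{The regularized equation}\label{secregeq}

For $\eps\in[0,1]$ we consider
\begin{equation}\label{eqe}
G+\bl P_\eps=0,\qquad P_\eps:=P-\eps u_{xt},
\end{equation}
with the initial conditions of \eqref{eq0}. To isolate the acceleration, put
\begin{gather*}
\beta=qB',\qquad \kappa=\eps+\tfrac43\mu h_0q^2,\\
\bg a=(1+\mu B'^2)a-\mu\beta Xa,\qquad \bp a=\mu\beta a-\kappa a_x,\qquad \bd_\eps=\bg+\bl\,\bp .
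\end{gather*}
By \eqref{btt}, we have $G=\bg u_t+G^\flat$ and $P_\eps=\bp u_t+P^\flat$, with
\begin{align*}
G^\flat&=h_0'+B'+\mu B'\big(B''u^2+h_0\eta^{-3}u_x^2\big),\\
P^\flat&=q-\tfrac12+\mu q\big(B''u^2+\tfrac43h_0\eta^{-3}u_x^2\big).
\end{align*}
Hence \eqref{eqe} also reads
\begin{equation}\label{eqd}
\bd_\eps u_t=-G^\flat-\bl P^\flat .
\end{equation}

Let $W=\{a\in L^2:\ Xa\in L^2\}$. For $a,g\in W$,
\begin{equation}\label{ipp}
\int h_0\,a\,\bl g=-\int h_0\,g\,Xa .
\end{equation}
Indeed, $(h_0^2ag)_x=h_0a\,\bl g+h_0gXa$ is integrable, so $h_0^2ag$ has limits at $0$ and at $\infty$. They vanish because $ag\in L^1$. The bilinear form associated with $\bd_\eps$ is therefore
\[
D(a,\tilde a)=\int h_0(1+\mu B'^2)a\tilde a-\mu\beta h_0(\tilde aXa+aX\tilde a)+\kappa\,Xa\,X\tilde a .
\]
It is symmetric, and
\begin{equation}\label{coer}
\begin{aligned}
D(a,a)&=\int h_0a^2+\mu h_0(B'a-qXa)^2+\big(\eps+\tfrac13\mu h_0q^2\big)(Xa)^2\\
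&\ge\int h_0a^2+\tfrac14\kappa(Xa)^2 .
\end{aligned}
\end{equation}

\subsection{Linear estimates}\label{seclin}

Both the derivatives of a solution and the difference of two solutions satisfy a system of the form
\begin{equation}\label{lin}
\bg w_{tt}+\bl\Phi=f,\qquad \Phi=\bp w_{tt}-\gamma w_x+r+s .
\end{equation}

\begin{prop}\label{proplin}
Assume that $\eta^{\pm1}$, $u$, $u_x$, $\gamma^{\pm1}$ and $\gamma_t$ are bounded on $[0,T]\times\RR_+$, with $\gamma>0$. Let $w\in C^2([0,T];W)$ and $\Phi(t)\in W$ satisfy \eqref{lin}. Let $\cU,\cV$ be nonnegative functions such that, pointwise,
\begin{equation}\label{hyplin}
\begin{gathered}
|w_t|\lesssim\cU,\qquad |w_x|+\sqrt\kappa\,|w_{xt}|\lesssim\cV,\\
|f|\lesssim\cU+\sqrt{h_0}\,\cV,\qquad |r|\lesssim\mu\,\cU+\sqrt\kappa\,\cV,\qquad |s|+|s_t|\lesssim\cU+\cV .
\end{gathered}
\end{equation}
Then, with $E(t)=\int h_0\,\cU^2+h_0^2\,\cV^2$, one has at every time $t\le T$
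\[
\int h_0w_t^2+h_0^2\big(w_x^2+\kappa w_{xt}^2\big)\lesssim E(0)+\int_0^tE(t')\,dt' .
\]
The constant depends only on the assumed bounds.
\end{prop}

\begin{proof}
Multiply the first equation by $h_0w_t$ and use \eqref{ipp}. If $D_t$ denotes the form obtained by differentiating the coefficients of $D$ in time, we get
\begin{multline*}
\frac{d}{dt}\Big[\tfrac12D(w_t,w_t)+\int h_0^2\big(\tfrac12\gamma w_x^2-sw_x\big)\Big]\\
=\tfrac12D_t(w_t,w_t)+\int h_0^2\big(\tfrac12\gamma_tw_x^2-s_tw_x+rw_{xt}\big)+\int h_0fw_t .
\end{multline*}
Since $\mu h_0+|\kappa_t|\lesssim\kappa$, the right-hand side is $O(E)$. In particular,
\[
h_0^2|rw_{xt}|\lesssim\big(\sqrt{h_0}\,\cU+h_0\cV\big)\,h_0\sqrt\kappa\,|w_{xt}| .
\]
By \eqref{coer} and Young's inequality, the bracket controls the desired quantity up to a multiple of $\int h_0^2s^2$. This last integral is $O(E(0))$ at $t=0$, and its time derivative is $O(E)$.
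\end{proof}

\section{Main result}\label{secmain}

After fixing notation and stating the theorem, we list in \S\ref{secthree} the properties of \eqref{eqe} that we need. Existence is deduced from them in \S\ref{secbounds} and \S\ref{secconv}. Uniqueness is proved in \S\ref{secuniq}.

\subsection{Notations}

Let $L^2_j=L^2(h_0^j\,dx)$ and $Z^\alpha=\D_t^{\alpha_1}X^{\alpha_2}$. As in \cite{LM}, we write $g\in C^0_TL^{2,m}_j$ if $Z^\alpha g\in C^0([0,T];L^2_j)$ for $|\alpha|\le m$, and we omit the index $j$ when it is zero. We write $g\in L_T^{\infty,m}$ if $Z^\alpha g$ is bounded on $[0,T]\times\RR_+$ for $|\alpha|\le m$.

The estimates are expressed through the following functions of $(t,x)$:
\begin{align*}
\cU_m&=\sum_{|\alpha|\le m}\big(|Z^\alpha\psi|+|Z^\alpha u|+|Z^\alpha u_t|\big),\\
\cV_m&=\sum_{|\alpha|\le m}\big(|\D_xZ^\alpha\psi|+|\D_xZ^\alpha u|+\sqrt\kappa\,|\D_xZ^\alpha u_t|\big).
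\end{align*}

\subsection{Statement of the result}

Fix integers $n\ge14$ and $p$ with $2p\ge n\ge p+7$. The class of solutions considered in \cite{LM} is
\begin{equation}\label{class}
\left\{\begin{aligned}
&q-\tfrac12\in C^0_TL^{2,n}_2\cap C^0_TL^{2,n-1}_1\cap C^0_TL^{2,n-2}\cap L^{\infty,p}_T,\\
&u\in C^0_TL^{2,n}_1\cap C^0_TL^{2,n-1}\cap L^{\infty,p}_T,\qquad \sqrt\mu\,Xu\in C^0_TL^{2,n}.
\end{aligned}\right.
\end{equation}
(The subtraction of $\frac12$, which is needed already at $t=0$, is tacit there.)

Two conditions are imposed on the data. The first is the smallness of the contact angle,
\begin{equation}\label{angle}
\sqrt\mu\,h_0'(0)\le\frac1{n+2}.
\end{equation}
We show in \S\ref{secbounds} that under \eqref{angle}, for $u^0\in H^{n+2}$, the equation
\begin{equation}\label{u1}
\bd_0u^1=-G^\flat-\bl P^\flat\qquad\text{with }(\psi,u)=(0,u^0)
\end{equation}
has a unique solution $u^1\in H^2$, which is the initial acceleration. The second condition is the positivity of $1+\mu b_{tt}$ at $t=0$,
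\begin{equation}\label{sign}
1+\mu\big(B'(x)u^1+B''(x)(u^0)^2\big)\ge\delta>0 .
\end{equation}

\begin{theo}[{\cite[\S4.2]{LM}}]\label{main}
Let $n\ge14$ and $M,\delta>0$, and let Assumption \ref{ass} hold. There is $T=T(M,\delta^{-1})>0$ with the following property. If $\|u^0\|_{H^{n+2}}\le M$, and if $\mu\in[0,1]$ and $u^0$ satisfy \eqref{angle} and \eqref{sign}, then \eqref{eq0} has a unique classical solution on $[0,T]$ in the class \eqref{class}. Its norms in this class are bounded in terms of $M$ and $\delta^{-1}$.
\end{theo}

In \cite{LM}, the right-hand side of \eqref{angle} is an unspecified positive constant.

\subsection{Three properties of the regularized equation}\label{secthree}

From now on $N=n+1$, so that $N\ge15$. The first proposition provides approximate solutions.

\begin{prop}\label{propode}
Let $0<\eps\le1$ and $u^0\in H^{N+3}$. Then \eqref{eqe} has a maximal solution $\psi\in C^\infty([0,T^*);H^{N+3})$ with $\|\psi_x\|_{L^\infty}<1$. If $|\psi_x|\le\frac12$ on $[0,T^*)$, and if $\psi$, $u$, $u_t$ stay bounded in $H^1\cap W^{1,\infty}$, then $T^*=\infty$.
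\end{prop}

The second controls their time derivatives $u^j=\D_t^ju|_{t=0}$.

\begin{prop}\label{propinit}
There is $\eps_0\in(0,1]$ such that, if $0<\eps\le\eps_0$, $\|u^0\|_{H^{N+1}}\le M$ and \eqref{angle} holds, the solution of Proposition \ref{propode} satisfies, at $t=0$,
\[
\|u^j\|_{H^{N+1-j}}+\big\|\sqrt{\kappa h_0}\,\D_x^{N+2-j}u^j\big\|_{L^2}\le C(M),\qquad 1\le j\le N+1 .
\]
\end{prop}

The third contains the a priori estimates.

\begin{prop}\label{propHO}
In the setting of Proposition \ref{propinit}, let $T'\le1$ and $T'<T^*$. Assume that on $[0,T']$
\begin{equation}\label{boot}
|\psi_x|\le\tfrac12,\qquad 1+\mu b_{tt}\ge\tfrac14\delta,\qquad \max_{|\alpha|\le N-6}\|Z^\alpha\psi\|_{W^{1,\infty}}\le K .
\end{equation}
Then, on $[0,T']$ and with constants depending only on $M$, $K$ and $\delta^{-1}$,
\begin{gather}
\big\|\cU_{N-1}+h_0\cV_N+\cV_{N-3}\big\|_{L^2}+\big\|\cU_{N-6}+\cV_{N-6}\big\|_{L^\infty}\lesssim1,\label{apriori}\\
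|Z^\alpha(q-\tfrac12)|+|\D_tZ^\alpha q|\lesssim\cV_{|\alpha|}\qquad(|\alpha|\le N).\label{qbound}
\end{gather}
\end{prop}

\subsection{Bounds on the approximate solutions}\label{secbounds}

Choose $u^0_\eps\in H^{N+3}$ tending to $u^0$ in $H^{N+1}$, with $\|u^0_\eps\|_{H^{N+1}}\le M$. Let $\psi_\eps$ be the corresponding solution of \eqref{eqe}.

By Proposition \ref{propinit}, the initial accelerations $u^1_\eps$ are bounded in $H^N$. Since $\bd_0=\bd_\eps+\eps\,\bl\,\D_x$, equation \eqref{eqd} shows that $\bd_0u^1_\eps$ converges in $L^2$ to the right-hand side of \eqref{u1}. By \eqref{coer}, we have $\|a\|_{L^2_1}\le\|\bd_0a\|_{L^2_1}$ for $a\in H^2$. Hence \eqref{u1} has at most one solution in $H^2$, and $u^1_\eps$ converges in $L^2_1$. Being bounded in $L^\infty$, it converges in $L^2$, and then in $H^2$ by interpolation. Its limit is the solution $u^1$ of \eqref{u1}.

It follows from \eqref{sign} that, for small $\eps$, the solution $\psi_\eps$ satisfies $1+\mu b_{tt}\ge\frac34\delta$ at $t=0$. By Proposition \ref{propinit}, the maximum in \eqref{boot} is initially at most some $K_0(M)$. Take $K=K_0+1$. As long as \eqref{boot} holds and $t\le1$, the $L^\infty$ bound in \eqref{apriori} shows that the three quantities in \eqref{boot} are Lipschitz in time, with a constant $C_1(M,\delta^{-1})$. Choose $T\le1$ such that
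\[
C_1T\le\tfrac14\min(1,\delta).
\]
For $t\le T$ the three inequalities in \eqref{boot} are then satisfied with a fixed margin. By continuity they hold on all of $[0,T]\cap[0,T^*)$, and so does \eqref{apriori}. The last assertion of Proposition \ref{propode} now excludes $T^*\le T$. Thus $\psi_\eps$ exists on $[0,T]$ and satisfies \eqref{boot}--\eqref{qbound} there.

\subsection{Convergence}\label{secconv}

By \eqref{apriori} and \eqref{qbound}, the following functions are bounded and Lipschitz in time, uniformly in $\eps$:
\begin{itemize}
\item $Z^\alpha u_\eps$ and $Z^\alpha Xu_\eps$, with values in $L^2$, for $|\alpha|\le n$;
\item $Z^\alpha(q_\eps-\frac12)$, with values in $L^2_2$ for $|\alpha|\le n$, and in $L^2$ for $|\alpha|\le n-2$.
\end{itemize}
Moreover, $u_\eps$ and $q_\eps$ are bounded in $L_T^{\infty,n-5}$. To handle the remaining space in \eqref{class}, let $|\alpha|=n-2$, and let $g$ and $g_1$ be the increments of $Z^\alpha q_\eps$ and $\D_tZ^\alpha q_\eps$ between two times $t,t'$. By \eqref{ipp} and the Cauchy--Schwarz inequality,
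\[
\|Xg\|_{L^2_1}^2+\|g_1\|_{L^2_1}^2\le\|g\|_{L^2}\|\bl Xg\|_{L^2_2}+\|g_1\|_{L^2}\|g_1\|_{L^2_2}\lesssim|t-t'| .
\]
The same inequality without increments bounds the derivatives of $q_\eps$ of order $n-1$ in $L^2_1$. We thus have uniform bounds in all the spaces in \eqref{class}, with uniform H\"older continuity in time for those based on $L^2$.

By \eqref{boot}, $\psi_\eps$ is bounded in $C^{N-6}$ on compact subsets of $[0,T]\times(0,\infty)$. A sequence $\psi_\eps$ with $\eps\to0$ therefore converges locally in $C^{N-7}$. As $N-7\ge8$, the limit $\psi$ is a classical solution of \eqref{eq0}. The bounds and the H\"older estimates pass to the limit by weak lower semicontinuity. Hence $\psi$ satisfies \eqref{class} and \eqref{boot}.

\begin{rem}
The equations hold up to the shoreline. Since $\D_x(h_0g)=Xg+h_0'g$, the functions $G$ and $qh_{tt}$ are Lipschitz on $[0,T]\times[0,1]$. By \eqref{formula} below, so is $P$, and then so is $q=(P+\frac12-\frac23\mu qh_{tt})/(1+\mu b_{tt})$. The same argument applies to their time derivatives. All the terms in \eqref{eq0} and in $(2q)^{-3/2}q_t+u_x=0$ therefore extend continuously to $x=0$.
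\end{rem}

\subsection{Uniqueness and end of the proof of Theorem \ref{main}}\label{secuniq}

Let $\tilde\psi$ be another solution in the class \eqref{class}, and let $w=\tilde\psi-\psi$. Let $T_1\le T$ be the largest time such that $\tilde q\ge\frac19$ on $[0,T_1]$. It is positive because $\tilde q_t$ is bounded. On $[0,T_1]$ the functions $\tilde\eta^{\pm1}$, $\tilde u$ and $\tilde u_x=\tilde\eta_t$ are bounded, and \eqref{btt} gives
\begin{align*}
\tilde b_{tt}-b_{tt}&=B'(\tilde\vp)w_{tt}+O(|w|+|w_t|),\\
\tilde h_{tt}-h_{tt}&=-2\tilde qXw_{tt}+O\big(h_0(|w_x|+|w_{xt}|)\big).
\end{align*}
We insert this in
\begin{align*}
\tilde G-G&=w_{tt}+\mu B'(\tilde\vp)\big[\tilde b_{tt}-b_{tt}+\tfrac12(\tilde h_{tt}-h_{tt})\big]+O(|w|),\\
\tilde P-P&=(\tilde q-q)(1+\mu b_{tt})+\mu\tilde q\big[\tilde b_{tt}-b_{tt}+\tfrac23(\tilde h_{tt}-h_{tt})\big]+O(\mu h_0|w_x|),
\end{align*}
and use $\tilde q-q=-2q\tilde q(\eta+\tilde\eta)w_x$. We find that $w$ and $\Phi=\tilde P-P$ solve \eqref{lin}, where $\bg$, $\bp$ and $\kappa$ are those of $\tilde\psi$ with $\eps=0$, and
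\[
\gamma=2q\tilde q(\eta+\tilde\eta)(1+\mu b_{tt}),\qquad s=0 .
\]
The bounds \eqref{hyplin} hold with $\cU=|w|+|w_t|$ and $\cV=|w_x|+\sqrt\kappa|w_{xt}|$. By \eqref{class}, $w\in C^2([0,T_1];W)$, and both $\Phi$ and $\bl\Phi=G-\tilde G$ are in $L^2$.

Proposition \ref{proplin}, together with $\frac d{dt}\int h_0w^2\lesssim E$, gives $E(t)\lesssim\int_0^tE$. Hence $w=0$ on $[0,T_1]$. In particular $\tilde q(T_1)=q(T_1)\ge\frac29$, which forces $T_1=T$. \qed

\section{Hardy type inequalities}\label{sechardy}

The following lemma collects variants of the inequalities of \cite[\S3]{CS1} and \cite[\S5]{LM}. In each of them, the left-hand side is finite whenever the right-hand side is.

\begin{lem}\label{hardy}
Let $g\in H^1_{\rm loc}(0,\infty)$ with $h_0g\in L^2$.

{\bf i.} For $L=X$ and for $L=\bl$, one has $\|g\|_{L^2}+\|h_0g\|_{L^\infty}\lesssim\|h_0g\|_{L^2}+\|Lg\|_{L^2}$.

{\bf ii.} One has $\|g\|_{L^\infty}\lesssim\|h_0g\|_{L^2}+\|\bl g\|_{L^\infty}$.

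{\bf iii.} If $\bl g=f_0+h_0f_1$ and $j\ge1$, then $\|g\|_{H^j}\lesssim\|h_0g\|_{L^2}+\|f_0\|_{H^j}+\|f_1\|_{H^{j-1}}$.
\end{lem}

\begin{proof}
Since $(h_0g)_x=Xg+h_0'g=\bl g-h_0'g$ and $H^1\subset L^\infty$, it suffices in {\bf i} to estimate $\|g\|_{L^2}$.

On $(1,\infty)$ the function $h_0$ is bounded below, and all the estimates follow from $g_x=h_0^{-1}Xg=h_0^{-1}(\bl g-2h_0'g)$. For {\bf ii}, use $\|g\|_{L^\infty(J)}\le\|g\|_{L^1(J)}+\|g_x\|_{L^1(J)}$ on intervals $J$ of length one. For {\bf iii}, use induction on $j$.

We turn to $(0,2)$, where $h_0=x\theta(x)$ with $\theta$ smooth and positive on $[0,2]$. For $L=X$, integration by parts gives
\[
\int_\sigma^2g^2\le2g(2)^2+2\|g\|_{L^2(\sigma,2)}\|xg_x\|_{L^2(0,2)} .
\]
We absorb the factor $\|g\|_{L^2(\sigma,2)}$, bound $g(2)$ by $\|g\|_{H^1(1,\infty)}$, and let $\sigma\to0$.

In the other cases, write $\bl g=f_0+h_0f_1$, with $f_1=0$ for {\bf i} and {\bf ii}. The function $(h_0^2g)_x=h_0\,\bl g$ is integrable on $(0,2)$, so $h_0^2g$ has a limit at $0$. This limit vanishes because $h_0g\in L^2$ while $1/h_0\notin L^2(0,2)$. Integrating from $0$, we obtain
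\begin{equation}\label{formula}
\theta^2g=I_1(\theta f_0)+xI_2(\theta^2f_1),\qquad I_kF(x):=\int_0^1\sigma^kF(\sigma x)\,d\sigma .
\end{equation}
The operators $I_k$ are bounded on $L^\infty(0,2)$. They are also bounded on every $H^j(0,2)$, $j\ge0$, by Minkowski's inequality and $\|F(\sigma\,\cdot)\|_{L^2(0,2)}\le\sigma^{-1/2}\|F\|_{L^2(0,2)}$. Finally $(xI_2F)_x=F-2I_2F$, so that $xI_2$ maps $H^{j-1}(0,2)$ to $H^j(0,2)$.
\end{proof}

\section{Higher order estimates}\label{secHO}

This section proves Proposition \ref{propHO}. We differentiate the equation in \S\ref{secdiff}, estimate the oscillator in \S\ref{secosc}, and conclude in \S\ref{secconcl}. Throughout, \eqref{boot} holds and constants may depend on $M$, $K$ and $\delta^{-1}$. We set
\[
P^\alpha=\D_tZ^\alpha P_\eps,\qquad \cP_m=\sum_{|\alpha|\le m}|P^\alpha|,\qquad \gamma=\eta^{-3}(1+\mu b_{tt}).
\]
By \eqref{boot}, the functions $\gamma^{\pm1}$ and $\gamma_t$ are bounded, and $\eps+\mu h_0+|\kappa_t|\lesssim\kappa\lesssim1$.

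\subsection{The differentiated equations}\label{secdiff}

For $|\alpha|\ge1$, we call $Z^\alpha\psi$ a \emph{factor of the first kind} and $\D_xZ^\alpha\psi$ a \emph{factor of the second kind}. Both have \emph{order} $|\alpha|$. A \emph{coefficient} is a polynomial in $\eps$, $\mu$, $\eta^{\pm1}$, the $h_0^{(k)}$ with $k\ge0$, and the $B^{(k)}(\vp)$ with $k\ge1$. A \emph{monomial} is a coefficient times a nonempty product of factors, and its order is the sum of their orders.

We have $X\D_x=\D_xX-h_0'\D_x$ and $Xh_0=h_0h_0'$. Hence $\D_t$ and $X$ turn a monomial into a sum of monomials, raise the order by at most one, and preserve a prefactor $\eps$, $\mu$ or $\mu h_0$. The time derivative of a coefficient is a sum of monomials of order one. Consequently, for $|\alpha|=m\le N$, the functions $\D_tZ^\alpha G$ and $P^\alpha$ are sums of monomials of order at most $m+3$, in which no factor contains more than $m$ derivatives $X$. The same is true of their time derivatives, with order at most $m+4$.

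Since $N\ge15$, we have $2(N-5)>N+4$. A monomial of order at most $N+4$ thus has at most one factor of order greater than $N-6$. By \eqref{boot}, \emph{it is bounded pointwise by a constant times its factor of highest order}. In turn, a factor containing at most $m$ derivatives $X$ is bounded as follows.
\begin{equation}\label{table}
\begin{array}{l|ccc}
\text{order}&\le m+1&m+2&m+3\\ \hline
\text{first kind}&\cU_m&\cU_m&\cU_{m+1}\\
\text{second kind}&\cV_m&\ \min(\kappa^{-1/2}\cV_m,\cV_{m+1})\ &\cV_{m+2}
\end{array}
\end{equation}
This already proves \eqref{qbound}, because the derivatives of $q$ only contain factors of the second kind.

\begin{lem}\label{lemdiff}
Let $|\alpha|=m\le N$ and $w=Z^\alpha u$. Then
\begin{equation}\label{diff}
\bg w_{tt}+\bl P^\alpha=f,\qquad P^\alpha=\bp w_{tt}-\gamma w_x+r_1+r_2+s,
\end{equation}
where
\begin{gather*}
|f|\lesssim\cU_m+\sqrt{h_0}\,\cV_m,\qquad |r_1|\lesssim\sqrt\kappa\,\cV_m,\qquad |s|+|s_t|\lesssim\cU_m+\cV_m,\\
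|r_2|\lesssim\mu\,\cU_m,\qquad |\D_tr_2|\lesssim\cU_{m+1}+\cV_m .
\end{gather*}
Moreover,
\begin{equation}\label{lP}
h_0|P^\alpha|+|\bl P^\alpha|\lesssim\cU_{m+1}+h_0\cV_{m+2}.
\end{equation}
\end{lem}

\begin{proof}
A factor of order $m+3$ appears only when all the derivatives in $\D_tZ^\alpha$ fall on $u_t$ or $u_{xt}$. The corresponding terms are $\bg w_{tt}$ in $\D_tZ^\alpha G$ and $\bp w_{tt}$ in $P^\alpha$. In $\D_tZ^\alpha[q(1+\mu b_{tt})]$, a factor of the second kind of order greater than $m$ appears only when all the derivatives fall on $q$, and the corresponding term is $-\gamma w_x$. We sort the other monomials of $P^\alpha$ into three groups.
\begin{itemize}
\item Let $r_1$ collect those coming from $\frac23\mu qh_{tt}-\eps u_{xt}$. They have a prefactor $\mu h_0$ or $\eps$, and all their factors are of the second kind and of order at most $m+2$.
\item Let $r_2$ collect those coming from $q(1+\mu b_{tt})$ that contain a factor of order $m+1$ or $m+2$. Every such factor is of the first kind, so these monomials have a prefactor $\mu$.
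\item Let $s$ collect the rest. All their factors have order at most $m$.
\end{itemize}
The bounds on $r_1$, $r_2$, $s$, $\D_tr_2$ and $s_t$ can now be read from \eqref{table}. They give the second identity in \eqref{diff}, and in particular
\begin{equation}\label{Pm}
\cP_m\lesssim\cU_{m+1}+\cV_{m+1}.
\end{equation}

Next, $[Z^\alpha,\bl]=[Z^\alpha,2h_0']$, and $X^jh_0'=O(h_0)$ for $j\ge1$. Applying $\D_tZ^\alpha$ to \eqref{eqe}, we get, with $\cP_{-1}=0$,
\begin{equation}\label{comm}
|\D_tZ^\alpha G+\bl P^\alpha|\lesssim h_0\cP_{m-1}\lesssim h_0(\cU_m+\cV_m).
\end{equation}
The function $\eta$ enters $G$ only through $\mu h_{tt}$. Every monomial of $\D_tZ^\alpha G$ containing a factor of the second kind therefore has a prefactor $\mu h_0\lesssim\sqrt{h_0\kappa}$. By \eqref{table},
\[
|\D_tZ^\alpha G-\bg w_{tt}|\lesssim\cU_m+\sqrt{h_0}\,\cV_m,\qquad |\D_tZ^\alpha G|\lesssim\cU_{m+1}+h_0\cV_{m+2}.
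\]
With \eqref{Pm} and \eqref{comm}, this proves the bound on $f$ and \eqref{lP}.
\end{proof}

\subsection{The oscillator}\label{secosc}

The next estimate recovers space derivatives from the pressure. It is pointwise in $x$, so that it can be used with any weight.

\begin{lem}\label{lemosc}
Let $m\le N-3$ and $F=\cU_{m+2}+\cP_{m+1}$. For all $x>0$ and $t\le T'$,
\[
\cV_m(t,x)^2\lesssim\cV_m(0,x)^2+F(0,x)^2+\int_0^tF(t',x)^2\,dt' .
\]
\end{lem}

\begin{proof}
Let $|\alpha|\le m$, $w=Z^\alpha u$ and $v=w_x$. The second identity in \eqref{diff} reads
\[
\kappa v_{tt}+\gamma v=r_1+S,\qquad S=\mu\beta w_{tt}+r_2+s-P^\alpha ,
\]
and $|S|+|S_t|\lesssim\cV_m+F$. Multiplying by $v_t$, we find
\[
\D_t\big(\tfrac12\kappa v_t^2+\tfrac12\gamma v^2-Sv\big)=\tfrac12\kappa_tv_t^2+\tfrac12\gamma_tv^2+r_1v_t-S_tv\lesssim\cV_m^2+F^2 .
\]
The time derivatives of $S^2$ and $(\D_xZ^\alpha\psi)^2$ obey the same bound. We add $(\D_xZ^\alpha\psi)^2$ and a large multiple of $S^2$ to the quantity in parentheses, and sum over $\alpha$. The result is bounded below by $c\,\cV_m^2$ and above by $C(\cV_m^2+F^2)$, and its time derivative is at most $C(\cV_m^2+F^2)$. Gronwall's lemma concludes the proof.
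\end{proof}

\subsection{Proof of Proposition \ref{propHO}}\label{secconcl}

Let $E=\int h_0\,\cU_N^2+h_0^2\,\cV_N^2$. Since $\psi|_{t=0}=0$, Proposition \ref{propinit} gives
\[
E(0)+\|\cV_{N-3}(0)\|_{L^2\cap L^\infty}\lesssim1 .
\]
All the bounds below are uniform on $[0,T']$.

\smallskip
{\bf Step 1.} \emph{Weighted $L^2$ bounds.} For $|\alpha|\le N$, apply Proposition \ref{proplin} to \eqref{diff}, with $\Phi=P^\alpha$, $r=r_1+r_2$, $\cU=\cU_N$ and $\cV=\cV_N$. This bounds the contributions of $Z^\alpha u_t$, $\D_xZ^\alpha u$ and $\sqrt\kappa\,\D_xZ^\alpha u_t$ to $E(t)$ by a multiple of $E(0)+\int_0^tE$. The contributions of $Z^\alpha\psi$, $Z^\alpha u$ and $\D_xZ^\alpha\psi$ have time derivatives that are $O(E)$. By Gronwall's lemma, $E\lesssim1$.

\smallskip
{\bf Step 2.} \emph{Unweighted $L^2$ bounds.} Write $\|g\|_*=\|g\|_{L^2}+\|h_0g\|_{L^\infty}$. Lemma \ref{hardy}.{\bf i} with $L=X$, applied to $Z^\alpha\psi$ and $Z^\alpha u$ for $|\alpha|\le N$, gives $\|\cU_{N-1}\|_*\lesssim1$. The right-hand side of \eqref{lP} is then bounded in $L^2$ for $m\le N-2$. Lemma \ref{hardy}.{\bf i} with $L=\bl$ gives $\|\cP_{N-2}\|_*\lesssim1$, and Lemma \ref{lemosc} yields
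\[
\|\cV_{N-3}\|_*\lesssim1 .
\]

\smallskip
{\bf Step 3.} \emph{$L^\infty$ bounds.} By Step 2, $Z^\alpha\psi$ and $Z^\alpha u$ are bounded in $H^1$ for $|\alpha|\le N-3$, so that $\|\cU_{N-4}\|_{L^\infty}\lesssim1$. Since $h_0\cV_{N-3}$ is also bounded, the right-hand side of \eqref{lP} is bounded in $L^\infty$ for $m\le N-5$. Lemma \ref{hardy}.{\bf ii} gives $\|\cP_{N-5}\|_{L^\infty}\lesssim1$, and Lemma \ref{lemosc} yields
\[
\|\cV_{N-6}\|_{L^\infty}\lesssim1 .
\]
This completes the proof of \eqref{apriori}. \qed

\section{Existence for the regularized equation}\label{secode}

We prove Proposition \ref{propode} by inverting $\bd_\eps$ in \eqref{eqd}. In this section $\eps>0$ is fixed and constants may depend on it. Let $k=N+2$ and
\[
\mathcal O=\{\psi\in H^{k+1}:\ \|\psi_x\|_{L^\infty}<1\}.
\]

We use the standard composition estimate, a consequence of the Gagliardo--Nirenberg inequalities (see \cite[Ch.~13, \S3]{Tay}). Let $\mathcal K\subset\RR^d$ be a compact convex neighborhood of $0$, and let $F\in C_b^\infty(\RR_+\times\mathcal K)$. Then, for $v\in H^j$ with values in $\mathcal K$,
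\begin{equation}\label{moser}
\|F(\cdot,v)-F(\cdot,0)\|_{H^j}\le C(F,\mathcal K,j)\,\|v\|_{H^j}.
\end{equation}
For $j\ge1$, the map $v\mapsto F(\cdot,v)-F(\cdot,0)\in H^j$ is smooth on the interior of this set of functions $v$.

\subsection{Invertibility of $\bd_\eps$}

Let $\mathcal Y$ be the Banach space of functions $f_0+\bl f_1$ with $f_0,f_1\in H^k$, equipped with the quotient norm from $H^k\times H^k$.

\begin{lem}\label{leminv}
For $\psi\in\mathcal O$, the operator $\bd_\eps$ is an isomorphism from $H^{k+1}$ onto $\mathcal Y$.
\end{lem}

\begin{proof}
It is bounded because $\bg$ and $\bp$ map $H^{k+1}$ to $H^k$, and it is injective by \eqref{coer}. Since $\kappa\ge\eps$, \eqref{coer} and Lemma \ref{hardy}.{\bf i} show that $D$ is coercive on $W$. Given $f_0,f_1\in H^k$, the Lax--Milgram theorem provides $a\in W$ such that
\[
D(a,\tilde a)=\int h_0(f_0\tilde a-f_1X\tilde a)\qquad\text{for all }\tilde a\in W .
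\]
Thus $\bd_\eps a=f_0+\bl f_1$ in the sense of distributions on $(0,\infty)$. The function $\Phi=\bp a-f_1$ satisfies $h_0\Phi\in L^2$, and
\begin{equation}\label{system}
\bl\Phi=\big[f_0-(1+\mu B'^2)a\big]+h_0\,\mu\beta a_x,\qquad a_x=\kappa^{-1}(\mu\beta a-f_1-\Phi).
\end{equation}
As $a\in W$, we have $\bl\Phi\in L^2$. Lemma \ref{hardy}.{\bf i} gives $\Phi\in L^2$, hence $a\in H^1$. If $a\in H^j$ with $1\le j\le k$, Lemma \ref{hardy}.{\bf iii} gives $\Phi\in H^j$, hence $a\in H^{j+1}$. By induction, $a\in H^{k+1}$.
\end{proof}

\subsection{Proof of Proposition \ref{propode}}

The map $\psi\mapsto\bd_\eps\in\mathcal L(H^{k+1},\mathcal Y)$ is smooth on $\mathcal O$, and by Lemma \ref{leminv} so is $\psi\mapsto\bd_\eps^{-1}$. The map $(\psi,u)\mapsto(G^\flat,P^\flat)$ is smooth from $\mathcal O\times H^{k+1}$ to $H^k\times H^k$, its value at the origin being $(h_0'+B'(x),0)$. Therefore
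\[
\psi_t=u,\qquad u_t=-\bd_\eps^{-1}(G^\flat+\bl P^\flat)
\]
is a smooth ordinary differential equation on $\mathcal O\times H^{k+1}$. The Cauchy--Lipschitz theorem gives the maximal solution.

Suppose that $T^*<\infty$ and that the bounds in the proposition hold. The system \eqref{system} is satisfied with $a=u_t$, $\Phi=P_\eps$ and $(f_0,f_1)=-(G^\flat,P^\flat)$. The functions $\psi,\psi_x,u,u_x,a,a_x,\Phi$ are bounded in $L^2\cap L^\infty$. Put $\Lambda=1+\|(\psi,u)\|_{H^{k+1}}$. For $1\le j\le k$, Lemma \ref{hardy}.{\bf iii} and \eqref{moser} give
\[
\|\Phi\|_{H^j}\lesssim\Lambda+\|a\|_{H^j},\qquad \|a_x\|_{H^j}\lesssim\Lambda+\|a\|_{H^j}+\|\Phi\|_{H^j}.
\]
By induction on $j$, $\|u_t\|_{H^{k+1}}\lesssim\Lambda$. By Gronwall's lemma, $\Lambda$ is bounded on $[0,T^*)$. Hence $(\psi,u)$ has a limit in $\mathcal O\times H^{k+1}$ as $t\to T^*$, which contradicts maximality. \qed

\section{The initial conditions}\label{secinit}

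It remains to prove Proposition \ref{propinit}. This requires an estimate for $\bd_\eps$ in unweighted Sobolev spaces that is uniform in $\eps$ and $\mu$. It is the only step that uses \eqref{angle}. Everything in this section is evaluated at $t=0$.

\subsection{A uniform estimate for $\bd_\eps$}

At $t=0$ we have $\beta=\frac12B'$ and $\kappa=\eps+\frac13\mu h_0$. Since $\bl(\beta a)-\beta Xa=(\bl\beta)a$,
\[
\bd_\eps a=(1+\mu c)a-(Aa_x)_x-A_1a_x,
\]
where
\[
c=B'^2+h_0'B'+\tfrac12h_0B'',\qquad A=\kappa h_0,\qquad A_1=\kappa h_0' .
\]
We write $[a]_k=\|a\|_{H^k}+\|\sqrt A\,\D_x^{k+1}a\|_{L^2}$.

\begin{lem}\label{lemell}
There is $\eps_0\in(0,1]$ such that the following holds for $\eps\le\eps_0$ under the condition \eqref{angle}. Let $0\le k\le N$, $a\in H^{k+2}$, $f_0\in H^k$ and $f_1\in H^{k+1}$. If $\bd_\eps a=f_0+\mu\,\bl f_1$, then
\[
[a]_k\lesssim R:=\|f_0\|_{H^k}+\|f_1\|_{H^k}.
\]
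\end{lem}

\begin{proof}
Let $v=\D_x^ka$. By the Leibniz rule,
\[
\D_x^k\bd_\eps a=-(Av_x)_x-(kA'+A_1)v_x+\Big(1+\mu c-\tfrac{k(k+1)}2A''-kA_1'\Big)v+\rho ,
\]
where $\rho=0$ if $k=0$, and $\|\rho\|_{L^2}\lesssim\|a\|_{H^{k-1}}$ otherwise. We multiply by $v$ and integrate, without any weight. Since $A(0)=0$, the only boundary term is
\[
\tfrac12(kA'+A_1)(0)\,v(0)^2=\tfrac12(k+1)\eps h_0'(0)\,v(0)^2\ge0 .
\]
Hence
\begin{equation}\label{garding}
\int Av_x^2+\omega v^2\le\int v\,(\D_x^k\bd_\eps a-\rho),\qquad \omega=1+\mu c-\tfrac{k^2}2A''-(k-\tfrac12)A_1' .
\end{equation}
Now
\[
A''=\tfrac23\mu h_0'^2+O(\kappa),\qquad A_1'=\tfrac13\mu h_0'^2+O(\kappa),\qquad \mu c\ge-\tfrac14\mu h_0'^2-C\kappa,
\]
and $\mu h_0'^2\le\mu h_0'(0)^2+C\kappa$. Using \eqref{angle} and $k\le n+1$, we obtain
\[
\omega\ge1-\tfrac13(k+\tfrac12)^2\mu h_0'(0)^2-C\kappa\ge\tfrac23-C\eps-C\mu h_0 .
\]
Choose $\eps_0$ with $C\eps_0\le\frac16$. As $(\mu h_0)^2\le3A$, Young's inequality gives $\omega\ge\frac13-C'A$.

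On the other side, one integration by parts in the term $\mu h_0v\,\D_x^{k+1}f_1$ gives
\[
\Big|\int v\,\D_x^k(f_0+\mu\,\bl f_1)\Big|\lesssim R\,\big(\|v\|_{L^2}+\|\sqrt A\,v_x\|_{L^2}\big).
\]
It then follows from \eqref{garding} that
\[
\|v\|_{L^2}+\|\sqrt A\,v_x\|_{L^2}\lesssim R+\|\rho\|_{L^2}+\|\sqrt A\,v\|_{L^2}.
\]
For $k\ge1$ this says $[a]_k\lesssim R+[a]_{k-1}$. For $k=0$ it says $[a]_0\lesssim R+\|a\|_{L^2_1}$. Finally, by \eqref{coer},
\[
\|a\|_{L^2_1}^2\le D(a,a)=\int h_0(f_0a-\mu f_1Xa)\lesssim R\,D(a,a)^{1/2},
\]
so that $\|a\|_{L^2_1}\lesssim R$. The lemma follows by induction on $k$.
\end{proof}

\subsection{Proof of Proposition \ref{propinit}}

Let $0\le j\le N$ and $k=N-j$. Assume that $\|u^i\|_{H^{N+1-i}}\le C(M)$ for $i\le j$, which is true for $j=0$. Applying $\D_t^j$ to \eqref{eqe} gives
\[
\bd_\eps u^{j+1}=\big[f_0-\bl\,\D_t^j(q-\tfrac12)\big]+\mu\,\bl f_1 .
\]
The term $\eps u_{xt}$ is linear, so it contributes only to the left-hand side. Here $f_0$ and $f_1$ are polynomials in the $u^i$ and $\D_xu^i$, $i\le j$, with coefficients bounded in $C_b^\infty$. They have no constant term, except for $-(h_0'+B')\in H^\infty$ in $f_0$ when $j=0$.

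Their arguments are bounded in $H^k$, which is an algebra for $k\ge1$. For $k=0$, the only argument that is not bounded in $H^1$ is $\D_xu^N$, and it occurs at most once in each product. In both cases $f_0$ and $f_1$ are bounded in $H^k$.

The function $\D_t^j(q-\frac12)$ is a polynomial without constant term in the $\D_xu^i$ with $i\le j-1$. It is therefore bounded in $H^{k+1}$, and its image under $\bl$ is bounded in $H^k$. Lemma \ref{lemell} gives $[u^{j+1}]_{N-j}\le C(M)$, and the proposition follows by induction on $j$. \qed

\end{document}
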